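\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Non-bipartite dimers, signed networks, and spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral curve of a periodic bipartite dimer model is a Harnack curve. We prove that without bipartiteness all coefficients of the characteristic polynomial, except the constant term, can be prescribed freely, subject only to central symmetry. Consequently, every real plane curve is, after rescaling the coordinates, part of the spectral curve of a planar dimer model with positive weights, and every real polynomial occurs as a marginal polynomial. This answers in the negative the question, left open by Bo\v skovi\'c, of whether non-bipartite marginal polynomials are real-rooted. The proof writes a given polynomial as the determinant of a network with small signed weights, removes the crossings of that network, and makes the weights positive by Kramers--Wannier duality.
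\end{abstract}

\section{Introduction}

\paragraph{Background.}
A periodic planar dimer model with positive weights determines a real algebraic curve in $(\C^*)^2$, called its spectral curve. For bipartite graphs these curves are classified. Kenyon, Okounkov, and Sheffield \cite{KOS} proved that they are Harnack curves, and Kenyon and Okounkov \cite{KO} proved that all Harnack curves occur. In particular, the points at infinity of such a curve are real.

Much less is known for non-bipartite graphs. Models coming from ferromagnetic Ising models again give Harnack curves, see Cimasoni and Duminil-Copin \cite{CDC}, and George \cite{Geo} for their spectral transform. De Tili\`ere and Rey \cite{dTR} classified the genus one Ising models on isoradial graphs, including frustrated ones, for which the Harnack property can fail. Bo\v skovi\'c \cite{Bos} studied the weaker property that the points at infinity are real, that is, that the \textit{marginal polynomials} are real-rooted. He established it for the triangular lattice, for the Fisher graph of the hexagonal lattice, and for isoradial bipartite graphs with trivalent vertices replaced by triangles. He records the general case as open, along with the broader problem of understanding non-bipartite spectral curves.

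We show that real-rootedness fails in general, and we determine all possible marginal polynomials. More generally, we show that in each degree the characteristic polynomials fill a whole neighborhood of $1$ in the space of centrally symmetric real Laurent polynomials.

\paragraph{The characteristic polynomial.}
We work on the torus $\R^2/\Z^2$. Whenever a graph is drawn on it, we choose a lift $\tilde u\in\R^2$ of each vertex $u$. For a path $\gamma$ from $u$ to $v$, put $\chi(\gamma)=z^iw^j$ if the lift of $\gamma$ starting at $\tilde u$ ends at $\tilde v+(i,j)$.

Let $\Gamma$ be a \textit{toric graph}, by which we mean a finite loopless graph with an even number of vertices, embedded in the torus with all faces disks. A \textit{Kasteleyn orientation} is an orientation in which every face has an odd number of clockwise edges. Such orientations exist, see e.g.\ \cite{CR}. Given one, and given positive edge weights, set
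$$
K_{uv}=\sum\nolimits_e \pm\,\mathrm{wt}(e)\chi(e).
$$
The sum is over the edges joining $u$ and $v$, traversed from $u$ to $v$, and the sign is $+$ when this agrees with the orientation. The \textit{characteristic polynomial} is $\det K$, and the \textit{spectral curve} is its zero set in $(\C^*)^2$. The terms of $\det K$ on one side of its Newton polygon form, up to a monomial factor, a polynomial in one variable. This is a \textit{marginal polynomial}.

The determinant does not depend on the lifts. It is unchanged if all edges at a vertex are reversed. It is multiplied by $\lambda^2$ if the weights at a vertex are multiplied by $\lambda$, so positive multiples of characteristic polynomials of $\Gamma$ are again characteristic polynomials of $\Gamma$.

For a Laurent polynomial $P$, write $P^*(z,w)=P(z^{-1},w^{-1})$, and for a matrix put $(A^*)_{uv}=(A_{vu})^*$. Call $P$ \textit{symmetric} if $P^*=P$. Since $K^*=-K$ and $K$ has even size, characteristic polynomials are real and symmetric. For a bipartite graph, $\det K=QQ^*$, and it is the curve $Q=0$ that is Harnack. We say that $P$ has \textit{degree at most $d$} if its exponents lie in $[-d,d]^2$, and we write $\|P\|$ for the sum of the absolute values of its coefficients.

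\paragraph{Fisher graphs.}
Let $\T$ be a triangulation of the torus, not necessarily simplicial. Inside each triangle of $\T$ draw a small triangle with one vertex near the middle of each side. Its edges are called \textit{short}. Across each edge of $\T$, join the two nearby vertices by a \textit{long} edge. The result is a toric graph $\Gamma(\T)$, called a \textit{Fisher graph}. By Fisher's correspondence \cite{Fis}, positive weights on $\Gamma(\T)$ encode Ising models on $\T$ with real couplings of either sign.

\paragraph{The main result.}

\begin{theorem}\label{thm1}
Let $P$ be a real symmetric Laurent polynomial in two variables. For all sufficiently large $c$, the polynomial $P+c$ is the characteristic polynomial of a toric graph with positive weights.
\end{theorem}

We prove a stronger statement, in which one graph serves all polynomials of a given degree and an arbitrary Ising model may be present in the background.

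\begin{theorem}\label{thm2}
Let $d\geq1$, and let $P_0$ be either $1$ or the characteristic polynomial of a positively weighted Fisher graph. There exist a Fisher graph $\Gamma$ and $\varepsilon>0$ with the following property. For every real symmetric $P$ of degree at most $d$ with $\|P-1\|<\varepsilon$, the product $P_0P$ is the characteristic polynomial of $\Gamma$ for some positive weights.
\end{theorem}

Theorem \ref{thm1} follows by applying this with $P_0=1$ to $1+P/c$ and multiplying the result by $c$.

\begin{corollary}\label{cor1}
\begin{enumerate}
\item Let $N$ be a convex lattice polygon with non-empty interior and $N=-N$. Assign real numbers $p_m=p_{-m}$ to its boundary lattice points, non-zero at the vertices. Then some characteristic polynomial has Newton polygon $N$ and boundary coefficients $p_m$. In particular, every non-constant real polynomial with non-zero constant term is a marginal polynomial.
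\item For every non-zero real Laurent polynomial $Q$ there are $r,s>0$ such that $Q(rz,sw)\,Q(r/z,s/w)$ is a characteristic polynomial.
\item Let $p_{ij}=p_{-i,-j}$ be real and $\nu_{ij}=\nu_{-i,-j}$ be positive, with $(i,j)$ in a finite centrally symmetric subset of $\Z^2\setminus\{0\}$. Then $1+\sum p_{ij}t^{\nu_{ij}}z^iw^j$ is a characteristic polynomial for all small $t>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 follows from Theorem \ref{thm1}, because the origin is an interior point of $N$. Part 3 follows from Theorem~\ref{thm2}. For part 2, choose a linear function $\alpha i+\beta j$ with a unique minimum on the Newton polygon of $Q$. Divide $Q(t^\alpha z,t^\beta w)$ by the corresponding term. The quotient $Q_t$ tends to $1$ as $t\to0^+$, so Theorem \ref{thm2} applies to $Q_tQ_t^*$. The required product is a positive multiple of $Q_tQ_t^*$.
\end{proof}

By part 2, every singularity and every arrangement of ovals that occurs for a real curve in $(\C^*)^2$ occurs for a union of components of a spectral curve. The polynomials in part 3 are those of Viro's patchworking \cite{Viro}, for centrally symmetric data with the origin as a vertex of the subdivision. Thus all symmetric sign distributions are allowed. Theorem \ref{thm1} also gives smooth spectral curves with no real points, such as $c+z^2+z^{-2}+w^2+w^{-2}=0$ for large $c$.

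These phenomena persist when the spectral curve meets the unit torus. The Fisher graph of the one-vertex triangulation, with short edges of weight $1$ and long edges of weight $\sqrt3$, has
$$
P_0=6\,(6-z-z^{-1}-w-w^{-1}-zw^{-1}-z^{-1}w),
$$
see \cite[Section 2.1]{Bos}. This is a critical Ising model, and $P_0(1,1)=0$. By Theorem \ref{thm2}, parts 2 and 3 remain true after multiplication by $P_0$.

The weights constructed for Theorem \ref{thm2} are special, and perturbing them may enlarge the Newton polygon. The following example shows that non-real points at infinity also occur for an open set of weights.

\begin{example}\label{ex1}
Draw a diamond in a fundamental square, with top, right, bottom, and left vertices $v_1,v_2,v_3,v_4$, and add its vertical diagonal. Orient these five edges as $v_1v_2$, $v_2v_3$, $v_3v_4$, $v_1v_4$, $v_3v_1$, and give them weights $x_1,\dots,x_5$. Add an edge from $v_2$ to $v_4$ through the right side of the square and an edge from $v_1$ to $v_3$ through the top. Rescaling at vertices, we may assume that these two have weight $1$. The faces are two triangles and an octagon, the orientation is Kasteleyn, and
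$$
K=\begin{pmatrix}
0&x_1&w-x_5&x_4\\
-x_1&0&x_2&z\\
x_5-w^{-1}&-x_2&0&x_3\\
-x_4&-z^{-1}&-x_3&0
\end{pmatrix}.
$$
With $p=x_1x_3$ and $q=x_2x_4$, we get
$$
\det K=1+x_5^2+(p+q)^2+x_5(p+q)(z+z^{-1})-(qz+x_5+pz^{-1})w-(pz+x_5+qz^{-1})w^{-1}.
$$
The Newton polygon is $[-1,1]^2$ for all positive weights. Up to sign, the top marginal polynomial is $qz^2+x_5z+p$. It has no real roots when $x_5^2<4x_1x_2x_3x_4$, for instance when all weights are $1$.
\end{example}

\begin{remark}
We do not describe the set of all characteristic polynomials. In particular, the largeness of $c$ in Theorem \ref{thm1} cannot be replaced by positivity of $P+c$ on the unit torus. Indeed, let $Z_1,\dots,Z_4\geq0$ be the total weights of the perfect matchings in the four homology classes modulo $2$, and let $Z$ be their sum. By Kasteleyn's theorem on the torus (see \cite{CR}), the four numbers $\sqrt{\det K(\pm1,\pm1)}$ are the numbers $|Z-2Z_i|$ in some order. Each is at most $Z$, and their sum is at least $2Z$. So none exceeds the sum of the other three. The polynomial $1+(2+z+z^{-1})(2+w+w^{-1})$ is positive on the unit torus, but gives the values $\sqrt{17},1,1,1$.
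\end{remark}

\paragraph{Outline of the proof.}
In Section \ref{sec:net} we introduce networks with real weights, possibly with crossings, and three moves that preserve their determinants. One of the moves removes a crossing at the cost of introducing weights of both signs. In Section \ref{sec:fisher} we show that positive weights on a Fisher graph correspond to network weights in a product of tetrahedra centered at the origin. This is the key point: small network weights of \textit{any} sign give a positive dimer model. In Section \ref{sec:rep} we write a polynomial close to $1$ as the determinant of a network with small weights. Section \ref{sec:proof} combines these steps.

\section{Signed networks and their determinants}\label{sec:net}

\paragraph{Networks.}

\begin{definition}
A \textit{network} $\N$ is a finite directed graph drawn on the torus, with a real weight $t_e$ on each edge. Loops, multiple edges, zero weights, and finitely many transversal double crossings of edges are allowed. The vertices are called \textit{hubs}. A small disk around each hub is divided into sectors, called \textit{ports}, which are numbered counterclockwise. Each end of an edge lies inside a port.
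\end{definition}

We associate with $\N$ two matrices indexed by ports. The matrix $W$ is block diagonal, with one block for each hub, and in this block $W_{ij}=\operatorname{sgn}(j-i)$. The matrix $F$ is a sum over edges: an edge $e$ from port $u$ to port $v$ contributes $t_e\chi(e)$ to $F_{uv}$ and $-t_e\chi(e)^{-1}$ to $F_{vu}$. The \textit{determinant of the network} is
$$
D(\N):=\det(I-WF).
$$
When every port contains one end of an edge, this is a skew-symmetric form of the Kac--Ward determinant \cite{KW}, cf.\ \cite{CCK}.

Reversing an edge and negating its weight does not change $F$. If a port meets no edges of non-zero weight, its row and column in $F$ vanish, and it can be deleted without changing $D$. If two networks with no common hubs are drawn on the same torus, the determinant of their union is the product of their determinants, whether or not their edges cross.

\begin{lemma}\label{lem:elim}
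Suppose that a hub has two ports $p,q$, numbered in this order, and no loops. Suppose that the edges at $p$ are incoming edges $u_i\to p$ of weights $\alpha_i$, and the edges at $q$ are outgoing edges $q\to v_j$ of weights $\beta_j$. Delete the hub with its edges, and for all $i,j$ add an edge $u_i\to v_j$ of weight $\alpha_i\beta_j$, homotopic to the corresponding path through the hub. Then $D$ does not change.
\end{lemma}

\begin{proof}
The block of $W$ at this hub is $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Using the index $1$ for $\{p,q\}$ and $0$ for the other ports, we have $F_{11}=0$, so
$$
\det(I-WF)=\det\begin{pmatrix}I-W_0F_{00}&-W_0F_{01}\\-JF_{10}&I\end{pmatrix}
=\det\bigl(I-W_0(F_{00}+F_{01}JF_{10})\bigr).
$$
The $(u,v)$ entry of $F_{01}JF_{10}$ is $F_{up}F_{qv}-F_{uq}F_{pv}$. This is the contribution of the added edges.
\end{proof}

\paragraph{Three moves.}
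Each of the following moves creates a hub with two ports $p,q$. By Lemma \ref{lem:elim}, each preserves $D$.

\begin{enumerate}
\item \textit{Subdivision.} Put a new hub on an edge of weight $t$. Give the two halves weights $\alpha,\beta$ with $\alpha\beta=t$ and $|\alpha|=|\beta|=|t|^{1/2}$.

\item \textit{Branching.} Take two distinct edges whose ends are adjacent in a port $u$. Reversing them if necessary, assume that they start at $u$ and have weights $t_1,t_2$. Move their starting points to the port $q$ of a new hub nearby, and add an edge $u\to p$. Give the new edge weight $\alpha$ and the moved edges weights $\beta_1,\beta_2$, where $\alpha\beta_j=t_j$. Then undo the reversals. This move creates no crossings.

\item \textit{Uncrossing.} Take two edges $u_1\to v_1$ and $u_2\to v_2$, of weights $t_1,t_2$, which cross each other once and have no other crossings. Put a hub at the crossing. The four halves occur around it in the cyclic order $u_1,u_2,v_1,v_2$ or its reverse. So we can place the incoming halves in $p$ and the outgoing halves in $q$. Give $u_i\to p$ and $q\to v_i$ weights $\alpha_i$ and $\beta_i$, where $\alpha_i\beta_i=t_i$ and $|\alpha_i|=|\beta_i|$. Finally, add the edges
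$$
u_1\to v_2\ \text{ of weight }-\alpha_1\beta_2,\qquad u_2\to v_1\ \text{ of weight }-\alpha_2\beta_1.
$$
They cancel the two unwanted edges produced by Lemma \ref{lem:elim}. Each of them follows two halves that are neighbors in the cyclic order, so it can be drawn alongside these halves without crossings. Thus the number of crossings drops by one.
\end{enumerate}

The last move is a version of the crossover gadget from the theory of matchgates \cite{Val,CG}. What we need from it is that it turns small weights into small weights.

\section{The characteristic polynomial of a Fisher graph as a network determinant}\label{sec:fisher}

\paragraph{The network of a triangulation.}
Given a triangulation $\T$, define a network $\N(\T)$ as follows. Its hubs are the vertices of $\T$. Its ports are the corners of the triangles, with any counterclockwise numbering at each hub. Inside each triangle there are three edges, which run along its sides and are directed clockwise. Their weights form a vector in $\R^3$.

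Let $\Omega\subset\R^3$ be the open tetrahedron with vertices
$$
(-1,-1,-1),\quad(1,1,-1),\quad(-1,1,1),\quad(1,-1,1).
$$
It is invariant under permuting the coordinates and under changing the signs of two coordinates. The midpoints of its edges are the standard basis vectors and their negatives, so
\begin{equation}\label{oct}
|f_1|+|f_2|+|f_3|<1\quad\Longrightarrow\quad (f_1,f_2,f_3)\in\Omega.
\end{equation}

\begin{proposition}\label{prop:fisher}
Fix a Kasteleyn orientation of $\Gamma(\T)$. The characteristic polynomials of $\Gamma(\T)$ with positive weights are exactly the positive multiples of the determinants $D(\N(\T))$ in which the weight vector of every triangle lies in $\Omega$.
\end{proposition}

This is a form of Kramers--Wannier duality. For that duality in terms of Kac--Ward determinants see \cite{CDC}, and for an expression of the bipartite characteristic polynomial through a directed network see \cite{Izo}. We give a direct proof.

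\begin{proof}
A small triangle has one or three clockwise edges. In the first case, reverse all edges at the common vertex of the other two. So we may assume that all small triangles are oriented clockwise. Rescaling at vertices, we may also assume that all long edges have weight $1$. Choose the lifts so that $\chi=1$ on short edges.

Let $E$ be the contribution of the long edges to $K$. They form a perfect matching, so $E^2=-I$. Let $R$ be the permutation matrix with $R_{uv}=1$ when $u\to v$ is a short edge. Then $R^3=I$. Put
$$
\Theta=R-R^{-1},\qquad L=I+R,\qquad S=ER.
$$
When all short edges have weight $1$, the Kasteleyn matrix is $K_0=E+\Theta$. From $(E+I)E=E-I$ and $\Theta L=R-I$ we get
\begin{equation}\label{factor}
(E+I)K_0L=(E-I)(R+I)+(E+I)(R-I)=2(S-I).
\end{equation}

Identify a vertex $u$ of $\Gamma(\T)$ with the corner of $\T$ that faces the short edge ending at $u$. The matrix $S$ describes a step along a long edge followed by a step along a directed short edge. These steps go counterclockwise around the face of $\Gamma(\T)$ containing a vertex of $\T$. Hence $S$ has one cyclic block for each vertex of $\T$, indexed by the $k$ corners at that vertex. The short edges are counterclockwise for this face, so an odd number of its long edges are clockwise. Since the face is a disk, $S^k=-I$ on the block.

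It follows that each block of $I-S$ has determinant $2$. The same is true of the blocks of $E+I$ and of $L$. The matrices have even size, so \eqref{factor} shows that $\det K_0$ is a positive constant.

Let $\widetilde W$ be equal to $S+S^2+\dots+S^{k-1}$ on each block of size $k$. Then $(S-I)^{-1}=-\frac12(I+\widetilde W)$. Since $E+I=(S-I)R^{-1}+L^T$, formula \eqref{factor} gives
\begin{equation}\label{inverse}
K_0^{-1}=\tfrac12L(S-I)^{-1}(E+I)=\tfrac12LR^{-1}-\tfrac14L(I+\widetilde W)L^T=-\tfrac14\bigl(\Theta+L\widetilde WL^T\bigr).
\end{equation}

Now give the short edges arbitrary positive weights, and write $K=K_0+\Delta$. Consider one small triangle, with vertices $1,2,3$ in clockwise order and with weights $a_1,a_2,a_3$ on the edges $23,31,12$. The corresponding block of $\Delta$ is skew-symmetric, with $(\Delta_{23},\Delta_{31},\Delta_{12})=(a_1-1,a_2-1,a_3-1)$. Denote this triple, viewed as a column, by $\delta$, and put $\sigma=\frac14(1+a_1+a_2+a_3)$. On the block we have
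$$
I-\tfrac14\Theta\Delta=\sigma I-\tfrac14\,\delta\,(1,1,1),\qquad \Delta\delta=0.
$$
So $I-\frac14\Theta\Delta$ has determinant $\sigma^2>0$ there, and $\Delta(I-\frac14\Theta\Delta)^{-1}=\Delta/\sigma$. Together with \eqref{inverse}, this yields
\begin{equation}\label{detK}
\det K=\det K_0\cdot\det\bigl(I-\tfrac14\Theta\Delta-\tfrac14L\widetilde WL^T\Delta\bigr)
=\det K_0\cdot\prod\sigma^2\cdot\det(I-\widetilde W\widetilde F),
\end{equation}
where the product is over triangles and $\widetilde F$ has blocks $L^T\Delta L/(4\sigma)$. We have $(L^T\Delta L)_{23}=\delta_1-\delta_2+\delta_3$, and similarly after cyclic shifts of the indices. Therefore
$$
(\widetilde F_{23},\widetilde F_{31},\widetilde F_{12})=\frac{(-1,-1,-1)+a_1(1,1,-1)+a_2(-1,1,1)+a_3(1,-1,1)}{1+a_1+a_2+a_3}.
$$
This vector ranges over all of $\Omega$ as $a_1,a_2,a_3$ range over the positive numbers.

It remains to compare $\widetilde W,\widetilde F$ with $W,F$. For a corner $u$, let $\gamma_u$ be the path inside its triangle from the vertex $u$ of $\Gamma(\T)$ to the hub at that corner. Let $G$ be diagonal, with $G_{uu}=\eta_u\chi(\gamma_u)$ and $\eta_u=\pm1$. The non-zero entries of $G^{-1}SG$ are $\pm1$, because the face containing each hub is a disk. Choose the signs $\eta_u$ so that in each block the entries $(i,i+1)$, for $i<k$, equal $1$. Then the entry $(k,1)$ is $-1$, and $G^{-1}\widetilde WG=W$.

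The matrix $G^{-1}\widetilde FG$ is the matrix $F$ of $\N(\T)$ for the weights $\eta_u\eta_v\widetilde F_{uv}$. In each triangle an even number of weights have changed sign, which preserves $\Omega$. The signs $\eta_u$ do not depend on the weights, so the proposition follows from \eqref{detK}.
\end{proof}

\paragraph{Networks with small components.}
A \textit{component} of a network is a connected component, with at least one edge, of the graph whose vertices are the ports and whose edges are those of the network. Different ports of one hub are not regarded as connected.

Call a network \textit{elementary} if it has no crossings, the ports of each component lie at distinct hubs, and each component is one of the following:
\begin{enumerate}
\item a path with one or two edges, directed arbitrarily;
\item a \textit{triangle}, meaning three edges directed clockwise around a disk whose interior misses the network and whose corners lie inside the three ports.
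\end{enumerate}

\begin{corollary}\label{cor:elem}
For an elementary network $\N$ there is a Fisher graph $\Gamma$, independent of the weights of $\N$, with the following property. If $\sum|t_e|<1$ on each path component and the weight vector of each triangle lies in $\Omega$, then $D(\N)$ is the characteristic polynomial of $\Gamma$ for some positive weights.
\end{corollary}

\begin{proof}
Delete the ports and hubs that meet no edges. Complete each path component to the boundary of a thin triangular disk. For a path with two edges, the third side follows the path closely, on the side of the angle that lies inside the middle port. For a single edge, the other two sides follow it closely and meet at a new vertex. Together with the triangle components, we get embedded triangular disks that meet only at corners. Every port contains exactly one of these corners.

Cut these disks out of the torus, separating the remaining pieces at the corners. The result is a compact surface whose boundary is divided into arcs. Using interior vertices, triangulate it without subdividing the arcs. This gives a triangulation $\T$ of the torus that has our disks among its triangles.

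Number the ports of $\N(\T)$ compatibly with those of $\N$. Give the edges that correspond to edges of $\N$ their old weights, negated where the direction is reversed. Give all other edges weight $0$. Then $D(\N(\T))=D(\N)$. By the hypotheses and \eqref{oct}, all weight vectors lie in $\Omega$. Now apply Proposition \ref{prop:fisher} and rescale the weights at one vertex.
\end{proof}

\section{A network with one hub for a polynomial close to $1$}\label{sec:rep}

Fix $d\geq1$, and let $P$ range over a small neighborhood of $1$ in the space of real symmetric Laurent polynomials of degree at most $d$. From now on the drawing of a network is independent of $P$, while its weights may depend on $P$. Call an edge \textit{light} if its weight tends to $0$ as $P\to1$ and vanishes at $P=1$.

\begin{proposition}\label{prop:rep}
There is a network $\N_1$ with one hub and only light edges such that $D(\N_1)=P$.
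\end{proposition}

\begin{proof}
Consider the map $h(w)\mapsto h(w)h(w^{-1})$, from real polynomials of degree at most $d$ to real symmetric Laurent polynomials in $w$ of degree at most $d$. Its differential at $1$ is $g\mapsto g(w)+g(w^{-1})$, which is an isomorphism. The polynomials $P(1,w)$ and $P(-1,w)$ are symmetric and close to $1$. By the inverse function theorem, there are real polynomials $b_\pm(w)$ of degree at most $d$, depending continuously on $P$ and equal to $1$ at $P=1$, such that
$$
b_\pm(w)\,b_\pm(w^{-1})=P(\pm1,w).
$$
Put
$$
b(z,w)=\frac{1+z}{2}\,b_+(w)+\frac{1-z}{2}\,b_-(w).
$$
Then $P-bb^*$ vanishes for $z=\pm1$. Hence
$$
P=bb^*+(z-z^{-1})\,a
$$
for a real Laurent polynomial $a$ of degree at most $d$. Applying $*$ shows that $a^*=-a$. As $P\to1$, we have $b\to1$ and $a\to0$. Let $\rho=\|a\|^{1/2}$ and
$$
X=\begin{pmatrix}a/\rho&b-1\\1-b^*&\rho\,(z-z^{-1})\end{pmatrix},
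$$
where $a/\rho$ means $0$ if $a=0$. Then $X^*=-X$, $X\to0$, and $\det(J+X)=P$.

Take one hub with ports $1,2$. For each $m\in[-d,d]^2\cap\Z^2$, draw a loop of homology class $m$ from port $1$ to port $2$, weighted by the corresponding coefficient of $X_{12}$. For each pair $\pm m\neq0$ in the same square and each $i\in\{1,2\}$, draw a loop of class $m$ from port $i$ to itself, weighted by the corresponding coefficient of $X_{ii}$. These edges are light. Since $X^*=-X$, the resulting network has $F=X$ and $W=J$. So its determinant is $\det(I-JX)=\det(J+X)=P$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We prove Theorem \ref{thm2} by building a network with determinant $P_0P$ and then making it elementary.

\paragraph{A network for $P_0P$.}
If $P_0=1$, let $\N_0$ be the empty network. Otherwise, Proposition \ref{prop:fisher} writes $P_0$ as a positive multiple of $D(\N(\T))$, where each triangle has a weight vector $f\in\Omega$. Since $\Omega$ is open, there is $\tau\in(0,1)$ such that $f/\tau^2\in\Omega$ for all triangles.

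Apply branching with $\alpha=\tau$ at every port of $\N(\T)$, and call the result $\N_0$. Each triangle of edges has now shrunk into the interior of its triangle of $\T$, and has weight vector $f/\tau^2$. We call these triangles \textit{frozen} and do not change them again. Each corner of a frozen triangle is at a new hub, which is joined to a vertex of $\T$ by an edge of weight $\tau$. We call these joining edges \textit{heavy}, and use the same word for the pieces into which they are later divided. The weight of a heavy edge is always a constant of absolute value less than $1$. At this stage, a port that meets a heavy edge meets no other edge.

The frozen triangles and the vertices of $\T$ are disjoint closed disks and points. Every homotopy class of loops on the torus has a representative avoiding them. So we can draw the network $\N_1$ of Proposition \ref{prop:rep} in their complement, in general position with respect to the heavy edges. The determinant of $\N_0\cup\N_1$ is a positive multiple of $P_0P$. At each crossing, one edge is light and the other is light or heavy.

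\paragraph{Proof of Theorem \ref{thm2}.}
We transform $\N_0\cup\N_1$ in three steps. None of them changes the determinant.

First, subdivide edges until each passes through at most one crossing, and passes through it only once. Then apply uncrossing at every crossing. Halves of light edges are light. The two additional edges at each crossing are also light, because each of their weights is the product of a light weight and a bounded one. The network now has no crossings. A port that meets a heavy edge has taken part in at most one uncrossing, so it meets at most one other edge, and that edge is light.

Second, subdivide every edge outside the frozen triangles into three pieces. Every component other than a frozen triangle is now a single edge or a star, and its ports lie at distinct hubs. A star containing a heavy edge has at most one other edge, which is light.

Third, suppose that a star has at least three edges. They are all light. Apply branching to two adjacent ones, of weights $t_1,t_2$, with
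$$
\alpha=\max(|t_1|,|t_2|)^{1/2},\qquad \beta_j=t_j/\alpha,
$$
where $\beta_j=0$ if $\alpha=0$. Since $|\beta_j|\leq\alpha$, all three resulting edges are light. The original star has one edge fewer, and a new star with two edges appears. The ports of each still lie at distinct hubs. Repeat until all stars have at most two edges.

The resulting network is elementary, and its drawing does not depend on $P$. Its triangles are the frozen ones, whose weight vectors lie in $\Omega$. Each path component has at most one heavy edge, and its other edges are light. There are finitely many components, so for some $\varepsilon>0$ the inequality $\sum|t_e|<1$ holds on all path components whenever $\|P-1\|<\varepsilon$.

By Corollary \ref{cor:elem}, there is a Fisher graph $\Gamma$, independent of $P$, that has a positive multiple of $P_0P$ as its characteristic polynomial for some positive weights. Rescaling the weights at one vertex removes the constant factor. \qed

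\end{document}
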